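\documentclass{lmcs}

\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\Mt}{\mathcal{M}_{\mathrm{tr}}}
\newcommand{\Ms}{\mathcal{M}_{\mathrm{sym}}}
\newcommand{\EU}{\mathbin{EU}}
\newcommand{\AU}{\mathbin{AU}}
\newcommand{\AR}{\mathbin{AR}}

\title[Succinctness of ML and CTL without games]{Boolean Basis and Succinctness of Modal Logic and Computation Tree Logic without Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pfau proved that bi-implication makes modal logic exponentially more succinct on transitive reflexive Kripke structures and on symmetrical reflexive ones, and that the gap persists against computation tree logic (CTL) on serial transitive structures. The proofs introduce two games and analyse their positions case by case. We give a short direct proof of all three results. We construct a modal formula with bi-implications that has $n$ operators and size $7n+1$. Every CTL-formula equivalent to it on either of the two reflexive classes has at least $2^n$ operators, because each of the $2^n$ words over $\{\Diamond,\Box\}$ leads to a different operator of its syntax tree. For CTL on reflexive structures this answers a question left open by Pfau.
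\end{abstract}

\maketitle

\section{Introduction}
Lower bounds on formula size are often proved with model comparison games. Adler and Immerman \cite{AI} introduced such a game for first-order and temporal logics, and Hella and Vilander \cite{HV} gave a version for modal logic. Pfau \cite{PfauCSL,Pfau} recently designed two games that count only operators, one for modal logic (ML) and one for computation tree logic (CTL).

These games were used to study the choice of Boolean connectives. In propositional logic, bi-implications can be removed at polynomial cost \cite{Pratt}. Berkholz, Kuske and Schwarz \cite{BKS} showed that in modal logic the cost is exponential, even on reflexive structures. Pfau established this gap, for both size and number of operators, on transitive reflexive structures and on symmetrical reflexive structures. He also showed that modal logic with bi-implication is exponentially more succinct than CTL on serial transitive structures. The proofs need correctness and completeness of both games and three explicit winning strategies. The strategy for CTL rests on two further lemmas about optimal play and on sixteen tables of moves.

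In this paper we prove the three gaps directly, from one lemma and two short counting arguments. The idea is that bi-implications let a variable decide whether an operator acts as $\Diamond$ or as $\Box$. So a single formula with $n$ operators can imitate every word $w\in\{\Diamond,\Box\}^n$. We represent each word by a graph that we call a ladder. Given an equivalent formula without bi-implications, we follow the ladder down its syntax tree. Then we show that different ladders end at different operators. We use only reflexive graphs, on which the until operators of CTL need almost no extra work.

The result is somewhat stronger than that of \cite{Pfau}. It covers CTL on both reflexive classes, which is left open there. Also, our formulas have linear size. In the transitive case those of \cite{Pfau} have quadratic size, which gives a bound of $2^{\Omega(\sqrt m)}$ for size $m$, where we get $2^{\Omega(m)}$. For this we use $n+2$ variables. With five variables, as in \cite{Pfau}, we obtain the same orders of growth as there.

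Several ingredients are taken from earlier work. Following a true and a false instance down a formula goes back to Karchmer and Wigderson \cite{KW}. Forcing one branch for every word is the method of diverging pairs of French, van der Hoek, Iliev and Kooi \cite{FHIK}; see van Ditmarsch, Fan, van der Hoek and Iliev \cite{DFHI} for lower bounds with a single accessibility relation, and Schnoor \cite{Schnoor} for a pigeonhole version. From \cite{Pfau} we take the edges that skip layers, the edges inside layers, the way of recognising layers with three labels, and the passage to DAGs. Our contribution is to join the ladders so that two words cannot share a branch, although reflexivity lets a formula wait on a layer and symmetry lets it climb back up. The proofs below use no result from these papers.

\section{Preliminaries}
\subsection{Kripke structures}
We fix an infinite set $P$ of propositional variables, or \emph{labels}. A labelled graph $\mathcal{M}=(W,R,V)$ has nodes $W$, edges $R\subseteq W\times W$ and a set of labels $V(x)\subseteq P$ for each node $x$. If $(x,y)\in R$, then $y$ is a \emph{successor} of $x$. A \emph{Kripke structure} is a pair $(\mathcal{M},x)$ with $x\in W$. When $\mathcal{M}$ is clear, we say that a formula holds or fails at $x$.

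\subsection{Modal logic and computation tree logic}
The formulas of ML are built from $\top$, $\bot$ and variables with $\lnot$, $\land$, $\lor$ and the \emph{operators} $\Diamond$ (at some successor) and $\Box$ (at every successor). CTL calls these operators $EX$ and $AX$ and has six more. The formula $\alpha\EU\beta$ holds at $x$ if on some infinite path starting in $x$ there is a position where $\beta$ holds, and $\alpha$ holds at all earlier positions. The formula $\alpha\AU\beta$ requires this of every such path. The other four operators are given by
\[
EF\beta\equiv\top\EU\beta,\qquad AF\beta\equiv\top\AU\beta,\qquad EG\beta\equiv\lnot AF\lnot\beta,\qquad AG\beta\equiv\lnot EF\lnot\beta .
\]
Allowing the connective $\leftrightarrow$ yields ML$[\leftrightarrow]$ and CTL$[\leftrightarrow]$.

We also use the dual operator $\alpha\AR\beta\equiv\lnot(\lnot\alpha\EU\lnot\beta)$. The operators $\Diamond$ and $EU$ have \emph{type} $\Diamond$, while $\Box$ and $AR$ have \emph{type} $\Box$. A formula is \emph{normal} if it is built from constants and literals with $\land$, $\lor$ and these four operators. The \emph{arguments} of a normal formula are its immediate subformulas; constants and literals have none.

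\begin{lem}\label{normal}
On reflexive graphs, every CTL-formula is equivalent to a normal formula with at most as many operators.
\end{lem}

\begin{proof}
First express $EF$, $AF$, $EG$ and $AG$ as above. Next replace each $\alpha\AU\beta$ by $\beta$. This is correct because $x,x,x,\ldots$ is a path for every node $x$. Finally push the negations to the variables, using the dual connectives and operators.
\end{proof}

\subsection{Succinctness}
The \emph{size} $|\varphi|$ is the number of nodes of the syntax tree of $\varphi$, and $|\varphi|_O$ is the number of occurrences of operators. A logic $L_1$ is \emph{exponentially more succinct} than $L_2$ on a class $\mathcal{C}$ of structures if there are an exponential function $h$ and arbitrarily large $\varphi\in L_1$ such that $|\psi|\geq h(|\varphi|)$ for every $\psi\in L_2$ equivalent to $\varphi$ on $\mathcal{C}$. Replacing $|\cdot|$ by $|\cdot|_O$ defines \emph{exponentially more operator-succinct}. The logics DAG(ML) and DAG(CTL) have the formulas of ML and CTL, but equal subformulas are counted only once in both measures.

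\section{Ladders and their traces}
Fix $n\geq1$. For every word $w=w_1\cdots w_n\in\{\Diamond,\Box\}^n$, the \emph{ladder} $w$ has the nodes $a_i^w$ and $b_i^w$ for $0\leq i\leq n$. These two nodes lie on \emph{layer} $i$ and form \emph{rung} $i$ of the ladder. For $1\leq i\leq n$ there are two edges $a_i^w\to a_{i-1}^w$ and $b_i^w\to b_{i-1}^w$, and one \emph{diagonal} edge
\[
a_i^w\to b_{i-1}^w\ \text{ if } w_i=\Diamond,\qquad\qquad b_i^w\to a_{i-1}^w\ \text{ if } w_i=\Box .
\]
The end node of a diagonal is called a \emph{hub}, see Figure~\ref{ladder}.

\begin{figure}[h]
\begin{tikzpicture}[v/.style={circle,draw,minimum size=1cm,inner sep=0pt}]
\node[v] (a) at (0,1.7) {$a_i^w$};
\node[v] (b) at (2,1.7) {$b_i^w$};
\node[v] (c) at (0,0) {$a_{i-1}^w$};
\node[v,fill=black!15] (d) at (2,0) {$b_{i-1}^w$};
\draw[->] (a) edge (c) (b) edge (d) (a) edge (d);
\node at (1,-1) {$w_i=\Diamond$};
\node[v] (e) at (6,1.7) {$a_i^w$};
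\node[v] (f) at (8,1.7) {$b_i^w$};
\node[v,fill=black!15] (g) at (6,0) {$a_{i-1}^w$};
\node[v] (h) at (8,0) {$b_{i-1}^w$};
\draw[->] (e) edge (g) (f) edge (h) (f) edge (g);
\node at (7,-1) {$w_i=\Box$};
\end{tikzpicture}
\caption{Two consecutive rungs of a ladder, with the hub shaded}
\label{ladder}
\end{figure}

Every node on layer $i$ gets the label $q_i$. Whenever $w_i=\Diamond$, both nodes of rung $i$ get the label $p$ and both nodes of rung $i-1$ get the label $p'$. Finally $a_0^w$ gets the label $p$. Thus the two nodes of a rung $i\geq1$ have the same labels.

From the disjoint union of all $2^n$ ladders we obtain two finite connected graphs.
\begin{itemize}
\item For $\Mt$ we add all self-loops, and edges from every node on layer $i$ to all hubs on layer $i-1$ and to all nodes on the layers below $i-1$.
\item For $\Ms$ we add the inverse of every ladder edge, and an edge $(x,y)$ whenever the layers of $x$ and $y$ are congruent modulo $3$.
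\end{itemize}
Both graphs are reflexive, and $\Ms$ is symmetrical. The graph $\Mt$ is transitive, since two consecutive edges that are not loops go down at least two layers.

A formula \emph{separates} rung $i$ of $w$ if it holds at $a_i^w$ and fails at $b_i^w$. Note that the direction matters. We define
\[
\varphi_0:=p,\qquad \varphi_i:=p\leftrightarrow\Diamond\bigl(q_{i-1}\land(p'\leftrightarrow\varphi_{i-1})\bigr),
\]
so that $|\varphi_n|_O=n$ and $|\varphi_n|=7n+1$.

\begin{clm}\label{upper}
In both graphs, $\varphi_i$ separates rung $i$ of every ladder, for $0\leq i\leq n$.
\end{clm}

\begin{proof}
For $i=0$ this is given by the labels. Let $i\geq1$. Among the successors of a node on layer $i$, the variable $q_{i-1}$ selects those on layer $i-1$. On that layer, by induction, $p'\leftrightarrow\varphi_{i-1}$ holds exactly at the nodes that are not hubs. No added edge leads from layer $i$ to such a node. So on rung $i$ of $w$ the formula $\Diamond(q_{i-1}\land(p'\leftrightarrow\varphi_{i-1}))$ holds only at $a_i^w$ if $w_i=\Diamond$, and only at $b_i^w$ if $w_i=\Box$. In either case it agrees with $p$ at $a_i^w$ and disagrees with $p$ at $b_i^w$.
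\end{proof}

We now turn to formulas without bi-implication. A normal formula is \emph{critical} for a rung if it separates this rung and none of its arguments does.

\begin{lem}\label{step}
Let $\theta$ be critical for rung $i\geq1$ of $w$, in $\Mt$ or in $\Ms$. Then the outermost symbol of $\theta$ is an operator. If $\beta$ is its last argument, the following hold.
\begin{enumerate}
\item In $\Mt$, $\beta$ separates rung $i-1$ of $w$. In $\Ms$, it separates rung $i-1$ or rung $i+1$ of $w$.
\item If $\beta$ separates rung $i-1$ of $w$, then the operator has type $w_i$.
\item In $\Mt$, if the type is $\Diamond$, then $\theta$ fails at all successors of $b_i^w$. If the type is $\Box$, then $\theta$ holds at all successors of $a_i^w$.
\item In $\Ms$, the operator is $\Diamond$ or $\Box$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a=a_i^w$ and $b=b_i^w$. These nodes have the same labels, so $\theta$ is not a constant or a literal. A conjunction or disjunction that separates a rung has an argument that does. So the outermost symbol is an operator. We treat type $\Diamond$. For type $\Box$, exchange $a$ with $b$, true with false, and $\Diamond$ with $\Box$ throughout.

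We first show that $\beta$ holds at some successor $z$ of $a$ and at no successor of $b$. For $\theta=\Diamond\beta$ this is immediate, and (3) follows by transitivity. Let $\theta=\alpha\EU\beta$. Since $\theta$ fails at $b$, so does $\beta$. By criticality $\beta$ fails at $a$. Therefore $\alpha$ holds at $a$, and by criticality it also holds at $b$. Hence $\theta$ fails at all successors of $b$, as otherwise it would hold at $b$. This gives (3). It also gives (4), because in $\Ms$ the node $a$ is a successor of $b$. In $\Mt$ it follows that $\beta$ fails at all successors of $b$. The path that witnesses $\theta$ at $a$ reaches a node $z$ where $\beta$ holds, and $z$ is a successor of $a$ by transitivity.

As $\beta$ fails at $b$ and does not separate rung $i$, we have $z\neq a$. By the definition of the edges, every other successor of $a$ is a successor of $b$, except possibly $a_{i-1}^w$ and, in $\Ms$, $a_{i+1}^w$. So $z=a_j^w$ is one of these. Then $b_j^w$ is a successor of $b$, so $\beta$ separates rung $j$. This proves (1). Lastly, if $\beta$ holds at $a_{i-1}^w$, then this node is not a successor of $b$. So $w_i=\Diamond$, which proves (2).
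\end{proof}

Fix one of the two graphs and a normal formula $\chi$ that separates rung $n$ of every ladder. The \emph{trace} of $w$ moves down the syntax tree of $\chi$ and keeps track of a layer $i$, such that the current subformula separates rung $i$ of $w$. It starts at the root on layer $n$. As long as $i\geq1$, it proceeds as follows.
\begin{itemize}
\item If some argument separates rung $i$ of $w$, the trace moves to the first such argument and stays on layer $i$.
\item Otherwise the current subformula is critical, and the trace moves to its last argument. If this argument separates rung $i-1$ of $w$, the trace \emph{descends} to layer $i-1$. If not, it \emph{ascends} to layer $i+1$.
\end{itemize}
By Lemma~\ref{step} the trace can always be continued. The tree is finite, so the trace reaches layer $0$ and stops. Let $e(w)$ be the occurrence of an operator at which it makes this last descent.

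\section{Succinctness between ML$[\leftrightarrow]$ and CTL}
We show for each graph that $e$ is injective, so that $\chi$ has at least $2^n$ operators. If $e(v)=e(w)$, then both traces run along the same branch, from the root to $e(w)$. By Lemma~\ref{step}(2) we know:
\begin{equation}\tag{$*$}\label{together}
\text{If the traces of $v$ and $w$ descend from layer $i$ at the same operator, then $v_i=w_i$.}
\end{equation}

\subsection{Transitive and reflexive graphs}

\begin{lem}\label{lower tr}
In $\Mt$ the map $e$ is injective.
\end{lem}

\begin{proof}
Let $e(v)=e(w)$ and $1\leq i\leq n$. Traces in $\Mt$ never ascend, so each of the two descends from layer $i$ at exactly one operator of the common branch. If it is the same operator, then $v_i=w_i$ by \eqref{together}. Otherwise we may assume that $w$ descends later, at a subformula $\theta$. When the trace of $v$ passes $\theta$, it is on some layer $j<i$, so $\theta$ separates rung $j$ of $v$.

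Suppose $w_i=\Diamond$. By Lemma~\ref{step}(2) and (3), $\theta$ fails at all successors of $b_i^w$. These include all hubs on layer $i-1$ and all nodes on lower layers. But $\theta$ holds at $a_j^v$. So $j=i-1$ and $a_{i-1}^v$ is not a hub, which means $v_i=\Diamond$. Dually, if $w_i=\Box$, then $b_{i-1}^v$ is not a hub and $v_i=\Box$. Hence $v=w$.
\end{proof}

\begin{thm}\label{main tr}
Every CTL-formula equivalent to $\varphi_n$ on the class of transitive and reflexive structures has at least $2^n$ operators. In particular, on this class ML$[\leftrightarrow]$ is exponentially more operator-succinct and exponentially more succinct than both ML and CTL.
\end{thm}

\begin{proof}
By Claim~\ref{upper}, such a formula separates rung $n$ of every ladder in $\Mt$. By Lemma~\ref{normal} we may assume that it is normal. Then Lemma~\ref{lower tr} provides $2^n$ different occurrences of operators. The second statement follows from $|\varphi_n|_O=n$ and $|\varphi_n|=7n+1$, since ML is a fragment of CTL.
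\end{proof}

\subsection{Symmetrical and reflexive graphs}

\begin{lem}\label{lower sym}
In $\Ms$ the map $e$ is injective.
\end{lem}

\begin{proof}
Suppose $\Diamond\beta$ or $\Box\beta$ separates a rung on layer $i$. All nodes on layers congruent to $i$ modulo $3$ are successors of both nodes of that rung. So $\beta$ has the same truth value at all of them, and it separates no rung of any ladder on such a layer.

Now let $e(v)=e(w)$. By this observation and Lemma~\ref{step}(4), the two traces change their layers exactly at the operators $\Diamond$ and $\Box$ of the common branch. There each of them moves by one layer, and neither moves to a layer congruent to the one that the other is leaving.

Both traces start on layer $n$. Suppose they are on a common layer $i$ and then part, to $i+1$ and $i-1$. At the next $\Diamond$ or $\Box$, the upper trace cannot move to $i+2\equiv i-1$, and the lower trace cannot move to $i-2\equiv i+1$. So both return to layer $i$. Apart from such round trips the traces move in parallel, and they reach layer $0$ together. Hence for every $1\leq i\leq n$ there is an operator at which both descend from layer $i$. By \eqref{together} we get $v=w$.
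\end{proof}

\begin{thm}\label{main sym}
Every CTL-formula equivalent to $\varphi_n$ on the class of symmetrical and reflexive structures has at least $2^n$ operators. In particular, on this class ML$[\leftrightarrow]$ is exponentially more operator-succinct and exponentially more succinct than both ML and CTL.
\end{thm}

\begin{proof}
Argue as for Theorem~\ref{main tr}, with $\Ms$ and Lemma~\ref{lower sym}.
\end{proof}

\subsection{Larger classes, DAGs and a fixed set of variables}
The next statement contains the theorem of \cite{Pfau} on CTL and the corollaries drawn there.

\begin{cor}
Let $\mathcal{C}$ contain all transitive and reflexive structures, or all symmetrical and reflexive structures. Examples are the class of all structures and the classes of reflexive, transitive, symmetrical, serial, weakly dense, or serial and transitive structures. On $\mathcal{C}$, the logics ML$[\leftrightarrow]$ and DAG(ML) are exponentially more operator-succinct and exponentially more succinct than ML and CTL. The same holds for CTL$[\leftrightarrow]$ and DAG(CTL) in comparison with CTL.
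\end{cor}

\begin{proof}
Equivalence on $\mathcal{C}$ implies equivalence on every subclass, so Theorem~\ref{main tr} or~\ref{main sym} applies. For the DAGs, replace each $\alpha\leftrightarrow\beta$ in $\varphi_n$ by $(\alpha\land\beta)\lor(\lnot\alpha\land\lnot\beta)$. The resulting ML-formula has at most $13n+2$ distinct subformulas, and exactly $n$ of them begin with an operator.
\end{proof}

\begin{rem}
Five variables suffice for the bound $2^n$. Label layer $i$ with $q_{i\bmod 3}$ instead of $q_i$. This does not affect the lower bound, which only needs equal labels on each rung $i\geq1$. For Claim~\ref{upper} we need a formula that selects layer $i-1$ among the successors of a node on layer $i$.

In $\Ms$ the variable $q_{(i-1)\bmod 3}$ does this, and the size of $\varphi_n$ is unchanged. In $\Mt$ we use $\lambda_{i-1}$, where $\lambda_0:=q_0$ and $\lambda_j:=q_{j\bmod 3}\land\Diamond\lambda_{j-1}$. By induction, $\lambda_j$ holds everywhere on layer $j$ and nowhere below it, and because of the labels it fails on layer $j+1$. So $\lambda_{i-1}$ is as required, and $\varphi_n$ then has size $O(n^2)$.
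\end{rem}

\section{Conclusion}
The exponential succinctness gaps of \cite{Pfau} all follow from one family of formulas and the injectivity of one map. The same argument gives the gap for CTL on transitive reflexive and on symmetrical reflexive structures.

Other parts of \cite{Pfau} are independent of our argument, and we have not reproved them. These are the characterisation of operator number by games and the upper bounds, including the polynomial translation on structures that are both transitive and symmetrical. The games also show that a single pair of nodes can be hard to separate. We use $2^n$ pairs, which makes no difference for succinctness. We do not know whether a gap of $2^{\Omega(m)}$ for formulas of size $m$ holds on transitive structures when the set of variables is fixed.

\end{document}
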